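\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}

\title[Type $F_\infty$ for $QF$, $QT$, $QV$]{A Short Proof that $QF$, $QT$, and $QV$ Have Type $F_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Audino, Aydel, and Farley proved that the quasi-automorphism groups $QF$, $QT$, and $QV$ of the infinite binary tree have type $F_{\infty}$, as do $\bar{Q}T$, $\bar{Q}V$, and their analogues for binary forests.

We give a short deduction of these results from the classical fact that Thompson's groups have type $F_{\infty}$. The groups act on an infinite simplex whose vertices are finitary permutations, and Brown's criterion is verified in all dimensions at once by deleting points from cycles. No connectivity estimates are needed.
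\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{T}$ be the infinite rooted binary tree. The group $QV$ consists of the permutations of the vertices of $\mathcal{T}$ that commute with the operations ``left child'' and ``right child'' at all but finitely many vertices. Its action on the ends of $\mathcal{T}$ defines a homomorphism onto Thompson's group $V$, and $QF$ and $QT$ are the preimages of Thompson's groups $F$ and $T$. Adding an isolated vertex to $\mathcal{T}$ produces two more groups, $\bar{Q}T$ and $\bar{Q}V$. (We refer to \cite{CFP} for the elementary properties of $F$, $T$, and $V$.)

Thompson's groups have been known to have type $F_{\infty}$ since the work of Brown and Geoghegan \cite{BG} and Brown \cite{Brown}. This does not pass formally to the above extensions, because their kernels are not finitely generated. Nucinkis and St.~John-Green \cite{NJG} expressed $QF$, $\bar{Q}T$, and $\bar{Q}V$ as semidirect products of a finitary symmetric group with $F$, $T$, and $V$, and proved that these three groups have type $F_{\infty}$. For $QT$ and $QV$, they left even finite presentability open.

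Audino, Aydel, and Farley \cite{AAF} settled the problem. They represent group elements by diagrams over a semigroup presentation, construct CAT($0$) cubical complexes, and estimate the connectivity of descending links by induction, using one argument for $QF$ and $QT$ and another for $QV$. Farley and Hughes \cite{FH} later recovered the result for $QV$ from a general theory of locally defined groups, which Farley \cite{Farley} has streamlined and extended to $F$-like and $T$-like groups. These treatments also rest on descending links and the Nerve Theorem.

Our aim is to give a proof that avoids this analysis. We filter the full simplex on a finitary symmetric group by subcomplexes $X_{m}$, where a set of permutations spans a simplex of $X_{m}$ if its members all agree outside a set of at most $m$ points. Deleting a given point from the cycles of every permutation maps $X_{m}$ to itself, and this map is homotopic to the inclusion within $X_{m+2}$. Finitely many deletions send any finite subcomplex to a single vertex, and this is all the topology that Brown's criterion requires. The argument applies to the point stabilizers in the semidirect products just as it does to the semidirect products themselves, and $QF$, $QT$, and $QV$ are such stabilizers. We use two substantial results: Brown's criterion, and the $F_{\infty}$ property of $F$, $T$, and $V$. (The second is not needed in \cite{AAF}, where cell stabilizers are finite.) No result of \cite{AAF} or \cite{NJG} is assumed.

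Several ingredients are borrowed. The closest earlier work is \cite{NJG}, to which we owe the semidirect product decompositions and the idea of using actions whose cell stabilizers come from stabilizers of finite sets in Thompson's groups. Our treatment of the stabilizers in $V$ follows Belk, Hyde, and Matucci \cite{BHM}. The deletion map is the ``canonical projection'' of Kerov, Olshanski, and Vershik \cite{KOV}, and Karlhofer \cite{Karlhofer} has used maps of the same kind in studying the contractibility of asymptotic cones of the finitary symmetric group. As far as we know, the filtration $\{X_{m}\}$ and its use for $QT$ and $QV$ are new.

The paper is arranged as follows. Section \ref{section:finitary} introduces the complex and the deletion maps. Section \ref{section:groups} defines the quasi-automorphism groups, identifies them as stabilizers, and records what we need about Thompson's groups. Section \ref{section:Finfinity} proves the main result, Theorem \ref{theorem:main}. Section \ref{section:generalization} extends it to forests.

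\section{Finitary permutations and an associated complex} \label{section:finitary}

Throughout this section, $H$ is a group acting on the left of a set $\Omega$.

\subsection{Definition of the groups}

\begin{definition} (The group $\widehat{H}$)
Let $S(\Omega)$ be the group of \emph{finitary} permutations of $\Omega$, that is, those that move only finitely many points. For $A \subseteq \Omega$, we regard $S(A)$ as a subgroup of $S(\Omega)$. The group $H$ acts on $S(\Omega)$ by conjugation, and we set
\[ \widehat{H} = S(\Omega) \rtimes H. \]
This group acts on $\Omega$ by $(\sigma h)(x) = \sigma(h(x))$. We write $H_{A}$ and $\widehat{H}_{A}$ for the pointwise stabilizers of $A$.
\end{definition}

\begin{definition} \label{definition:good} (Good actions)
We call the action of $H$ on $\Omega$ \emph{good} if
\begin{enumerate}
\item $H$ has finitely many orbits on $\Omega^{n}$, for every $n$, and
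\item $H_{A}$ has type $F_{\infty}$, for every finite (possibly empty) subset $A \subseteq \Omega$.
\end{enumerate}
\end{definition}

These conditions also appear in the work of Belk and Zaremsky \cite{BZ} on twisted Brin--Thompson groups.

\subsection{The complex}

\begin{definition} (The complex $X$)
Let $X$ be the simplicial complex whose simplices are all of the non-empty finite subsets of $S(\Omega)$. It is a cone on any of its vertices, and is therefore contractible. The group $\widehat{H}$ acts simplicially on $X$ by
\[ (\sigma h) \cdot \tau = \sigma h \tau h^{-1}. \]
The stabilizer of the vertex $\id$ is $H$.
\end{definition}

\begin{definition} (Disagreement sets)
The \emph{disagreement set} of a simplex $\Sigma$ is the finite set
\[ \delta(\Sigma) = \{ x \in \Omega \mid \sigma(x) \neq \tau(x) \text{ for some } \sigma, \tau \in \Sigma \}. \]
\end{definition}

Directly from the definition, for $\sigma \in S(\Omega)$ and $h \in H$ we have
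\begin{equation} \label{equation:delta}
\delta(\sigma\Sigma) = \delta(\Sigma), \qquad
\delta(\Sigma\sigma) = \sigma^{-1}(\delta(\Sigma)), \qquad
\delta(h\Sigma h^{-1}) = h(\delta(\Sigma)).
\end{equation}

\subsection{Deleting a point from a permutation}

\begin{definition} (Deletion maps)
For $p \in \Omega$, define $r_{p}: S(\Omega) \rightarrow S(\Omega)$ by
\begin{equation} \label{equation:deletion}
r_{p}(\tau) = \bigl(p \;\; \tau(p)\bigr) \circ \tau = \tau \circ \bigl(p \;\; \tau^{-1}(p)\bigr).
\end{equation}
Here $(x \;\; y)$ is the transposition of $x$ and $y$, or the identity if $x=y$. In cycle notation, $r_{p}$ erases the symbol $p$. In particular, $r_{p}(\tau)$ fixes $p$ and every point fixed by $\tau$.
\end{definition}

\begin{example}
We have $r_{2}\bigl((1\;2\;3)(4\;5)\bigr) = (1\;3)(4\;5)$. If $\Sigma = \{ (1\;2), (1\;2)(3\;4) \}$, then $r_{1}(\Sigma) = \{ \id, (3\;4) \}$. Both of these simplices have disagreement set $\{3,4\}$, while their union has disagreement set $\{1,2,3,4\}$.
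\end{example}

The next lemma is the main point of the paper.

\begin{lemma} \label{lemma:deletion}
For every simplex $\Sigma$ of $X$ and every $p \in \Omega$,
\[ |\delta(\Sigma \cup r_{p}(\Sigma))| \leq |\delta(\Sigma)| + 2
\qquad \text{and} \qquad
|\delta(r_{p}(\Sigma))| \leq |\delta(\Sigma)|. \]
\end{lemma}

\begin{proof}
Let $A = \delta(\Sigma)$, choose $\sigma \in \Sigma$, and let $q = \sigma^{-1}(p)$. Each $\tau \in \Sigma$ agrees with $\sigma$ outside $A$, so $\tau^{-1}(p) \in A \cup \{q\}$. Since $r_{p}(\tau)$ agrees with $\tau$ outside $\{ p, \tau^{-1}(p) \}$, it agrees with $\sigma$ outside $A \cup \{p,q\}$. Thus
\[ \delta(\Sigma \cup r_{p}(\Sigma)) \subseteq A \cup \{ p, q \}. \]
This proves the first inequality, and also the second if $p$ and $q$ both lie in $A$.

If $p \notin A$, then $\tau(p) = \sigma(p)$ for all $\tau \in \Sigma$, so $r_{p}(\Sigma) = \bigl(p \;\; \sigma(p)\bigr)\Sigma$ by \eqref{equation:deletion}. If $q \notin A$, then $\tau^{-1}(p) = q$ for all $\tau \in \Sigma$, so $r_{p}(\Sigma) = \Sigma\,(p \;\; q)$. In either case, $|\delta(r_{p}(\Sigma))| = |A|$ by \eqref{equation:delta}.
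\end{proof}

\section{The groups $QF$, $QT$, and $QV$} \label{section:groups}

In this section, we show that each of our groups has the form $\widehat{H}_{B}$, for a good action of a Thompson group $H$ and a finite set $B$.

\subsection{The groups as quasi-automorphism groups} \label{subsection:quasi}

The vertices of $\mathcal{T}$ are the finite binary words, and the children of a word $u$ are $u0$ and $u1$. Each word $u$ names a \emph{standard interval} $I_{u}$: the empty word names $[0,1)$, and $I_{u0}$ and $I_{u1}$ are the left and right half-open halves of $I_{u}$.

\begin{definition} ($F$, $T$, and $V$)
A bijection $g$ of $[0,1)$ lies in $V$ if there are partitions $I_{u_{1}}, \ldots, I_{u_{n}}$ and $I_{v_{1}}, \ldots, I_{v_{n}}$ of $[0,1)$ such that $g$ carries each $I_{u_{i}}$ onto $I_{v_{i}}$ by an increasing affine map. The subgroups $F$ and $T$ consist of the elements that preserve the linear and the cyclic order, respectively.
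\end{definition}

\begin{definition} ($\bar{Q}V$ and $QV$)
Adjoin an isolated vertex $\ast$ to $\mathcal{T}$. A permutation $f$ of the vertices of $\mathcal{T} \cup \{ \ast \}$ lies in $\bar{Q}V$ if, for all but finitely many words $u$, the vertex $f(u)$ is a word, $f(u0) = f(u)0$, and $f(u1) = f(u)1$. The group $QV$ is the stabilizer of $\ast$ in $\bar{Q}V$.
\end{definition}

Given $f \in \bar{Q}V$, choose $N$ larger than the length of every exceptional word. Then
\begin{equation} \label{equation:prefix}
f(uw) = f(u)w \quad \text{for all words $u$ of length $N$ and all words $w$.}
\end{equation}
Since $f$ is a bijection, the subtrees rooted at these words $f(u)$ are disjoint and together contain all but finitely many vertices. The intervals $I_{f(u)}$ therefore partition $[0,1)$, and we let $\pi(f) \in V$ be the element that carries each $I_{u}$ affinely onto $I_{f(u)}$. This is the usual homomorphism $\pi: \bar{Q}V \rightarrow V$, which records the action on the ends of $\mathcal{T}$. By \eqref{equation:prefix}, its kernel consists of the finitary permutations.

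\begin{definition} ($\bar{Q}T$, $QT$, and $QF$)
We set $\bar{Q}T = \pi^{-1}(T)$, $QT = QV \cap \pi^{-1}(T)$, and $QF = QV \cap \pi^{-1}(F)$.
\end{definition}

\subsection{The groups as stabilizers} \label{subsection:stabilizers}

Let $D = \mathbb{Z}[1/2] \cap [0,1)$, a set on which $V$ acts faithfully. Every non-zero element of $D$ is the midpoint of exactly one standard interval. We may thus identify the vertex set of $\mathcal{T} \cup \{ \ast \}$ with $D$, by sending a word $u$ to the midpoint of $I_{u}$ and $\ast$ to the number $0$. The splitting in the next proposition is from \cite{NJG}.

\begin{proposition} \label{proposition:identification}
Let $H$ be $F$, $T$, or $V$, acting on $D$. Then $\pi^{-1}(H) = \widehat{H}$. Consequently $\bar{Q}T = \widehat{T}$, $\bar{Q}V = \widehat{V}$, and $QH = \widehat{H}_{\{ \ast \}}$.
\end{proposition}

\begin{proof}
Let $g \in V$ carry the partition $\{ I_{u_{i}} \}$ to the partition $\{ I_{v_{i}} \}$, as in the definition of $V$. For each word $w$, it carries $I_{u_{i}w}$ affinely onto $I_{v_{i}w}$, and so takes midpoint to midpoint. As a permutation of the vertices, $g$ therefore satisfies $g(u_{i}w) = v_{i}w$. All but finitely many words have the form $u_{i}w$, so $g \in \bar{Q}V$ and $\pi(g) = g$. Since $\ker \pi = S(D)$, it follows that $\pi^{-1}(H) = S(D) \rtimes H$.
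\end{proof}

\subsection{Actions of $F$, $T$, and $V$ on the dyadic rationals}

We will use two classical facts.
\begin{enumerate}
\item[(a)] The groups $F$, $T$, and $V$ have type $F_{\infty}$ \cite{BG, Brown}.
\item[(b)] For each $n$, the group $F$ is transitive on the strictly increasing $n$-tuples of dyadic rationals in $(0,1)$ \cite[Lemma 4.2]{CFP}.
\end{enumerate}
Recall also that type $F_{\infty}$ passes to finite direct products, to finite-index overgroups, and to ascending HNN extensions. (See \cite[Section 7.2]{Geoghegan} for the first two. For the third, apply Theorem \ref{theorem:Brown} below to the Bass--Serre tree, with the constant filtration.)

The following proposition is known (compare \cite{NJG, BHM}); we include a proof for completeness.

\begin{proposition} \label{proposition:good}
The actions of $F$, $T$, and $V$ on $D$ are good.
\end{proposition}

\begin{proof}
By (b), the $F$-orbit of a tuple in $D^{n}$ is determined by the order relations among its entries and $0$. Hence all three groups have finitely many orbits on $D^{n}$.

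Let $A \subseteq D$ be finite. By (a), we may assume that $A$ is non-empty. We may also assume that $0 \in A$, since $F$ fixes $0$, while $T$ and $V$ contain the dyadic rotations. Then $T_{A} = F_{A}$. By (b), this group is conjugate to the stabilizer in $F$ of the left endpoints of a partition into $|A|$ standard intervals. It is therefore isomorphic to $F^{|A|}$, and has type $F_{\infty}$.

For $V_{A}$ we use induction on $|A|$. By (b), we may assume that $A = \{ 0 \} \cup A'$, where $A' \subseteq [3/4,1)$. For $j \geq 1$, let $K_{j}$ be the subgroup of $V_{A}$ that fixes $[0,2^{-j})$ pointwise. The increasing union of the $K_{j}$ is the kernel of the homomorphism $\chi: V_{A} \rightarrow \mathbb{Z}$ given by $\chi(g) = \log_{2} g'(0)$. Let $t \in V_{A}$ carry
\[ I_{0},\ I_{100},\ I_{101},\ I_{11} \qquad \text{affinely onto} \qquad I_{00},\ I_{01},\ I_{10},\ I_{11}, \]
respectively. Since $t(x) = x/2$ on $[0,1/2)$, we have $\chi(t) = -1$ and $tK_{j}t^{-1} = K_{j+1}$. Thus
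\[ V_{A} = \Bigl( \bigcup_{j \geq 0} t^{j}K_{1}t^{-j} \Bigr) \rtimes \langle t \rangle \]
is an ascending HNN extension of $K_{1}$. Rescaling $[1/2,1)$ to $[0,1)$ identifies $K_{1}$ with the pointwise stabilizer in $V$ of $|A|-1$ points of $D$. So $K_{1}$ has type $F_{\infty}$ by induction, and hence so does $V_{A}$.
\end{proof}

\section{The $F_{\infty}$ property} \label{section:Finfinity}

We return to the setting of Section \ref{section:finitary}. After stating Brown's criterion, we check its hypotheses for the action of $\widehat{H}_{B}$ on $X$, where $B \subseteq \Omega$ is finite.

\subsection{Brown's criterion}

We use the form of the criterion in which the terms of the filtration are not required to be highly connected.

\begin{theorem}[{\cite[Theorems 2.2 and 3.2]{Brown}}] \label{theorem:Brown}
Let a group $G$ act simplicially on a contractible complex $X$, which is the union of non-empty $G$-invariant subcomplexes $X_{1} \subseteq X_{2} \subseteq \cdots$. Suppose that
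\begin{enumerate}
\item each $X_{m}$ has finitely many $G$-orbits of simplices;
\item the stabilizer of each simplex has type $F_{\infty}$, and
\item for each $m$ there is an $m' \geq m$ such that, for every finite subcomplex $K \subseteq X_{m}$, the inclusion $K \hookrightarrow X_{m'}$ is null-homotopic.
\end{enumerate}
Then $G$ has type $F_{\infty}$. \qed
\end{theorem}

In Brown's terminology, (3) implies that the directed systems $\{ \widetilde{H}_{i}(X_{m}) \}_{m}$ and $\{ \pi_{1}(X_{m}) \}_{m}$ are essentially trivial. His Theorem 2.2 then gives type $FP_{\infty}$, and his Theorem 3.2 gives finite presentability. Together, these are equivalent to type $F_{\infty}$.

\subsection{The filtration}

\begin{definition} (The subcomplexes $X_{m}$)
For $m \geq 1$, let $X_{m}$ consist of the simplices $\Sigma$ of $X$ such that $|\delta(\Sigma)| \leq m$.
\end{definition}

Passing to a face cannot enlarge the disagreement set, so each $X_{m}$ is a subcomplex. These subcomplexes exhaust $X$, and they are $\widehat{H}$-invariant by \eqref{equation:delta}.

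\begin{proposition} \label{proposition:filtration}
Suppose that the action of $H$ on $\Omega$ is good, and let $B \subseteq \Omega$ be finite. Then $G = \widehat{H}_{B}$ satisfies (1) and (2) of Theorem \ref{theorem:Brown}.
\end{proposition}

\begin{proof}
Fix $m$, and list the elements of $B$ as a tuple $b \in \Omega^{n}$. Let $\widehat{H}$ act diagonally on the pairs $(\Sigma, c)$, where $\Sigma$ is a simplex of $X_{m}$ and $c \in \Omega^{n}$. An element of $\widehat{H}$ takes $(\Sigma, b)$ to $(\Sigma', b)$ exactly when it lies in $G$ and takes $\Sigma$ to $\Sigma'$. It therefore suffices to show that there are finitely many $\widehat{H}$-orbits of pairs, and that the stabilizer of each pair has type $F_{\infty}$.

After translating by the inverse of a vertex of $\Sigma$, we need only consider pairs with $\id \in \Sigma$. The group $H$ permutes such pairs. For each of them we have $\Sigma \subseteq S(A)$, where $A = \delta(\Sigma)$ has at most $m$ elements. By Definition \ref{definition:good}(1), there are finitely many possibilities for $(A,c)$ up to the action of $H$. For each possibility, the finite group $S(A)$ has only finitely many subsets $\Sigma$. Hence there are finitely many orbits.

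Let $P$ be the stabilizer of such a pair. Since $P$ permutes the finite set $\Sigma$, the subgroup $P \cap H$ that fixes the vertex $\id$ has finite index in $P$. By \eqref{equation:delta}, this subgroup permutes the finite set $A$, so $P \cap H_{A}$ also has finite index in $P$. Now $H_{A}$ commutes with $S(A)$, and so fixes every vertex of $\Sigma$. Thus $P \cap H_{A} = H_{A \cup C}$, where $C$ is the set of entries of $c$. This group has type $F_{\infty}$ by Definition \ref{definition:good}(2), and therefore $P$ does too.
\end{proof}

\subsection{Contracting finite subcomplexes}

\begin{proposition} \label{proposition:contraction}
If $K$ is a finite subcomplex of $X_{m}$, then the inclusion $K \hookrightarrow X_{m+2}$ is null-homotopic.
\end{proposition}

\begin{proof}
Let $p \in \Omega$. By Lemma \ref{lemma:deletion}, $r_{p}$ defines a simplicial map $X_{m} \rightarrow X_{m}$, and each simplex $\Sigma$ of $X_{m}$ lies, together with its image, in the simplex $\Sigma \cup r_{p}(\Sigma)$ of $X_{m+2}$. Consequently, any simplicial map $f: K \rightarrow X_{m}$ is homotopic in $X_{m+2}$, along straight lines, to the simplicial map $r_{p} \circ f: K \rightarrow X_{m}$.

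Let $p_{1}, \ldots, p_{s}$ be the finitely many points of $\Omega$ that are moved by some vertex of $K$. Applying the previous paragraph $s$ times, we see that the inclusion of $K$ is homotopic in $X_{m+2}$ to the restriction of $r_{p_{s}} \circ \cdots \circ r_{p_{1}}$. Each $r_{p_{i}}$ makes $p_{i}$ a fixed point and keeps all existing fixed points, so this composition sends every vertex of $K$ to $\id$. It is therefore constant on $K$.
\end{proof}

\subsection{Conclusion: Proof of the main theorem}

\begin{theorem} \label{theorem:general}
If the action of $H$ on $\Omega$ is good, then $\widehat{H}_{B}$ has type $F_{\infty}$ for every finite (possibly empty) subset $B \subseteq \Omega$.
\end{theorem}

\begin{proof}
The group $\widehat{H}_{B}$ acts on the contractible complex $X$ and preserves the filtration $\{ X_{m} \}$. Proposition \ref{proposition:filtration} gives (1) and (2) of Theorem \ref{theorem:Brown}, and Proposition \ref{proposition:contraction} gives (3), with $m' = m+2$.
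\end{proof}

\begin{theorem} \label{theorem:main}
Each of $QF$, $QT$, $QV$, $\bar{Q}T$, and $\bar{Q}V$ is of type $F_{\infty}$.
\end{theorem}

\begin{proof}
By Proposition \ref{proposition:identification}, each of these groups is $\widehat{H}_{B}$, where $H$ is $F$, $T$, or $V$ acting on $D$, and $B$ is $\{ \ast \}$ or $\emptyset$. These actions are good by Proposition \ref{proposition:good}, so Theorem \ref{theorem:general} applies.
\end{proof}

\section{Some generalizations} \label{section:generalization}

Consider an ordered forest made up of $k$ copies of $\mathcal{T}$ and $\ell$ isolated vertices. As in \cite{AAF}, write $QV_{k,\ell}$ for the group of permutations of its vertices that respect left and right children at all but finitely many vertices. Write $QF_{k,\ell}$ and $QT_{k,\ell}$ for the subgroups that respect the linear and the cyclic order of the ends. The theorem of \cite[Section 5]{AAF} on these groups is another case of Theorem \ref{theorem:general}.

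\begin{theorem}
For all $k, \ell \geq 0$, each of $QF_{k,\ell}$, $QT_{k,\ell}$, and $QV_{k,\ell}$ is of type $F_{\infty}$.
\end{theorem}

\begin{proof}
The groups are finite if $k=0$, so let $k \geq 1$. Let $H$ be $F$, $T$, or $V$, and let $\Omega = D \sqcup L$, where $L$ consists of $\ell$ points fixed by $H$. Adding finitely many fixed points preserves both conditions of Definition \ref{definition:good}, so this action is good. Regard $\Omega$ as the vertex set of $\mathcal{T}$ together with the isolated vertices $\{ \ast \} \cup L$. The extra isolated vertices affect neither the definition of $\pi$ nor the proof of Proposition \ref{proposition:identification}, so $QH_{1,\ell+1} = S(\Omega) \rtimes H = \widehat{H}$.

Choose a finite binary subtree of $\mathcal{T}$ that contains the root and has $k$ leaves, and let $B$ consist of its $k-1$ interior vertices and $\ast$. Removing $B$ leaves $k$ copies of $\mathcal{T}$ and $\ell$ isolated vertices, and this forest has the same ends as $\mathcal{T}$, in the same order. Extending permutations by the identity on $B$ therefore identifies $QH_{k,\ell}$ with $\widehat{H}_{B}$, which has type $F_{\infty}$ by Theorem \ref{theorem:general}.
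\end{proof}

The authors of \cite{AAF} also remark that their method adapts to $n$-ary trees. The identification in Subsection \ref{subsection:stabilizers} uses the fact that a standard interval is subdivided at a single point, and we make no claim about $n \geq 3$.

Finally, although Proposition \ref{proposition:contraction} holds for every set $\Omega$, the condition on orbits cannot be dropped from Theorem \ref{theorem:general}. The translation action of $\mathbb{Z}$ on itself satisfies Definition \ref{definition:good}(2), but $S(\mathbb{Z}) \rtimes \mathbb{Z}$ is the second Houghton group, which is not finitely presented \cite{Brown}.

\begin{thebibliography}{99}

\bibitem{AAF}
S.~Audino, D.~R.~Aydel, and D.~S.~Farley,
\emph{Quasiautomorphism groups of type $F_{\infty}$},
Algebr. Geom. Topol. \textbf{18} (2018), 2339--2369.

\bibitem{BHM}
J.~Belk, J.~Hyde, and F.~Matucci,
\emph{Stabilizers in Higman--Thompson groups},
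arXiv:2104.05572.

\bibitem{BZ}
J.~Belk and M.~C.~B.~Zaremsky,
\emph{Twisted Brin--Thompson groups},
Geom. Topol. \textbf{26} (2022), 1189--1223.

\bibitem{Brown}
K.~S.~Brown,
\emph{Finiteness properties of groups},
J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem{BG}
K.~S.~Brown and R.~Geoghegan,
\emph{An infinite-dimensional torsion-free $FP_{\infty}$ group},
Invent. Math. \textbf{77} (1984), 367--381.

\bibitem{CFP}
J.~W.~Cannon, W.~J.~Floyd, and W.~R.~Parry,
\emph{Introductory notes on Richard Thompson's groups},
Enseign. Math. (2) \textbf{42} (1996), 215--256.

\bibitem{Farley}
D.~S.~Farley,
\emph{Finiteness properties of generalized Thompson groups via expansion sets},
arXiv:2312.10211.

\bibitem{FH}
D.~S.~Farley and B.~Hughes,
\emph{Finiteness properties of locally defined groups},
arXiv:2010.08035.

\bibitem{Geoghegan}
R.~Geoghegan,
\emph{Topological Methods in Group Theory},
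Graduate Texts in Mathematics 243, Springer, New York, 2008.

\bibitem{Karlhofer}
B.~Karlhofer,
\emph{On conjugation invariant norms, asymptotic cones, metric ultraproducts and contractibility},
arXiv:2203.10889.

\bibitem{KOV}
S.~Kerov, G.~Olshanski, and A.~Vershik,
\emph{Harmonic analysis on the infinite symmetric group},
Invent. Math. \textbf{158} (2004), 551--642.

\bibitem{NJG}
B.~E.~A.~Nucinkis and S.~St.~John-Green,
\emph{Quasi-automorphisms of the infinite rooted 2-edge-coloured binary tree},
Groups Geom. Dyn. \textbf{12} (2018), 529--570.

\end{thebibliography}

\end{document}
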